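\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Mat}{\mathrm{Mat}}

\begin{document}

\title[Almost prime convergents]
{Continued fractions whose convergents \\ are all almost prime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that there are real numbers of irrationality exponent $2$ for which the numerator and the denominator of every convergent have a bounded number of prime factors. The same holds for the values of any fixed binary form at the convergents. We also construct, unconditionally, a number of irrationality exponent $3$ whose convergent denominators are all prime.
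\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha=[0;a_1,a_2,\ldots]$ be an irrational number with convergents $p_n/q_n$, and let
$$\mu(\alpha)=1+\limsup_{n\to\infty}\frac{\log q_{n+1}}{\log q_n}$$
be its irrationality exponent. The smallest possible value of $\mu(\alpha)$ is $2$. For a nonzero integer $N$, write $\Omega(N)$ and $\omega(N)$ for the number of its prime factors, counted with and without multiplicity. We ask how small $\mu(\alpha)$ can be if \emph{every} $q_n$ is required to be prime, or to have boundedly many prime factors. The background is as follows.
\begin{itemize}
  \item There are numbers for which all $q_n$, $n\ge1$, are prime (Erd\H{o}s and Mahler \cite{EM}).
  \item There are such numbers with $\mu(\alpha)<\infty$ (Mazumder and Sivaraman \cite{MS}). Choosing the $q_n$ one at a time by Linnik's theorem gives $\mu(\alpha)\le L+1$, where $L$ is any admissible Linnik constant. The generalized Riemann hypothesis gives $\mu(\alpha)\le3$.
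  \item Sifting each partial quotient in turn gives $\mu(\alpha)\le2+\epsilon$ and $\Omega(q_n)\ll1/\epsilon$. The number of prime factors is not uniform in $\epsilon$.
  \item The affine sieve \cite{BGS} and the work on Zaremba's conjecture \cite{BK} produce many almost primes, and even primes, in thin orbits. They treat one fraction at a time, and do not control all its convergents.
\end{itemize}

Our main result answers the question for almost primes: the exponent $2$ is attained. A binary form is called \emph{primitive} if its coefficients are coprime integers.

\begin{theorem}\label{T:main}
For every $k\ge1$ there is $r=r(k)$ with the following property. Let $F$ be a primitive binary form of degree $k$. Then the set of $\alpha$ such that, for all large $n$,
\begin{equation}\label{E:omega}
F(p_n,q_n)\ne0,\qquad \Omega\big(F(p_n,q_n)\big)\le r
\end{equation}
and
\begin{equation}\label{E:growth}
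\log a_{n+1}\le16(k+1)\sqrt{\log q_n\log\log q_n}
\end{equation}
has Hausdorff dimension at least $\frac12$.
\end{theorem}

Inequality \eqref{E:growth} forces $\mu(\alpha)=2$. Take $F=XY$. Then $\sup_{n\ge1}\Omega(p_nq_n)$ is finite on an uncountable set, and so it is constant on an uncountable subset. This gives the following.

\begin{corollary}
There are an integer $r$ and uncountably many $\alpha$ such that $\mu(\alpha)=2$ and $\Omega(p_nq_n)\le r$ for every $n\ge1$.
\end{corollary}

For primes we do not reach the exponent $2$, and that case remains open. We do obtain, without any hypothesis, the exponent that follows from the generalized Riemann hypothesis.

\begin{theorem}\label{T:prime}
There is an $\alpha$ such that, for every $n\ge1$, the number $q_n$ is prime and
$$q_n^2<q_{n+1}\le2q_n^2\exp\big(4(\log\log q_n)^2\big).$$
In particular, $\mu(\alpha)=3$.
\end{theorem}

Under \eqref{E:growth} there are only $q_n^{o(1)}$ choices for $a_{n+1}$, while the primes up to a fixed power of $q_n$ have to be sifted out. A sieve applied to a single value of $(a_1,\ldots,a_n)$ cannot do this. We therefore carry many candidates along and show that very few of them fail to have enough continuations. Matom\"aki \cite{Ma} treated prime-representing functions by a scheme of this kind. As in \cite{An} (see also \cite{BPV}), we organize the candidates in a rooted tree, count them in a way that tolerates deletions, and apply K\"onig's lemma.

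The candidates that fail are counted by a variance estimate for sieve weights, similar to Friedlander's for short intervals \cite{Fr}. This needs the convergents to be equidistributed to moduli as large as a fixed power of $q_n$. We prove this with the method of Bourgain and Gamburd \cite{BG}. For prime moduli, that method was applied to partial quotients ranging over long intervals in \cite{MMS}.

Section \ref{S:2} collects the tools. In Section \ref{S:3} we deduce Theorem \ref{T:main} from Proposition \ref{P:main}, which is proved in Section \ref{S:4}. Theorem \ref{T:prime} is proved in Section \ref{S:5}.

\section{Preliminaries}\label{S:2}

Put $M(a)=\left(\begin{smallmatrix}a&1\\1&0\end{smallmatrix}\right)$. We use the standard relations
$$M(a_1)\cdots M(a_n)=\begin{pmatrix}q_n&q_{n-1}\\p_n&p_{n-1}\end{pmatrix},\qquad \prod_{i\le n}a_i\le q_n\le\prod_{i\le n}(a_i+1),$$
and $q_{n-1}/q_n=[0;a_n,\ldots,a_1]$. The continued fractions beginning with $a_1,\ldots,a_n$ lie in a closed interval, called a \emph{cylinder}, whose length is between $\frac12q_n^{-2}$ and $q_n^{-2}$. For fixed $n$, distinct cylinders have disjoint interiors.

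We need the fundamental lemma of the sieve in the following form (see \cite[Lemma 6.3]{IK}).

\begin{lemma}\label{L:sieve}
For every $k\ge1$ there is $s=s(k)\ge1$ with the following property. Let $\cP$ be a set of primes in $(2k,z]$, and let $\chi$ be the indicator function of the integers divisible by no prime of $\cP$. There are real numbers $\lambda_d^\pm\in[-1,1]$, supported on the squarefree $d\le z^s$ composed of primes of $\cP$, such that:
\begin{itemize}
  \item the functions $\Lambda^\pm(N)=\sum_{d\mid N}\lambda_d^\pm$ satisfy $\Lambda^-\le\chi\le\Lambda^+$;
  \item if $g$ is multiplicative and $0\le g(p)\le k/p$ for $p\in\cP$, then both sums $\sum_d\lambda_d^\pm g(d)$ lie in $[0.9V,1.1V]$, where $V=\prod_{p\in\cP}(1-g(p))$.
\end{itemize}
\end{lemma}

For squarefree $m$, let $G_m=\SL_2(\ZZ/m\ZZ)=\prod_{p\mid m}\SL_2(\FF_p)$. We call a probability measure $\nu$ on $G_m$ \emph{$\epsilon$-spread} if
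$$\nu(g\Gamma)<[G_m:\Gamma]^{-\epsilon}$$
for every $g\in G_m$ and every proper subgroup $\Gamma$. Norms of measures are taken with respect to counting measure. The next statement is a special case of Varj\'u's flattening theorem \cite[Theorem 13]{Va}. For $\SL_2$, flattening to squarefree moduli goes back to \cite{BGS}.

\begin{lemma}\label{L:flat}
For every $\epsilon>0$ there are $C,\delta_0>0$ such that the following holds. Let $m>1$ be squarefree with no prime factor below $C$. If $\nu$ is a symmetric $\epsilon$-spread probability measure on $G_m$ and $\|\nu\|_2>|G_m|^{-\frac12+\epsilon}$, then $\|\nu*\nu\|_2\le C\|\nu\|_2^{1+\delta_0}$.
\end{lemma}

The usual multiplicity argument turns this into a bound for operator norms.

\begin{lemma}\label{L:gap}
For every $\epsilon\in(0,\frac1{24}]$ there is $\delta>0$ such that the following holds. Let $m>1$ be squarefree, with all prime factors large in terms of $\epsilon$. Let $\rho$ be an irreducible unitary representation of $G_m$ that is nontrivial on every factor $\SL_2(\FF_p)$. Then $\|\rho(\nu)\|\le m^{-\delta}$ for every $\epsilon$-spread $\nu$.
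\end{lemma}

\begin{proof}
Let $\tilde\nu(g)=\nu(g^{-1})$ and $\nu_1=\tilde\nu*\nu$. Every convolution power of $\nu_1$ is symmetric and $\epsilon$-spread. Taking $\Gamma$ trivial, we see that its $\ell^2$-norm is at most $|G_m|^{-\epsilon/2}$. By Lemma \ref{L:flat}, each squaring divides this norm by at least $|G_m|^{\epsilon\delta_0/4}$, as long as the norm exceeds $|G_m|^{-\frac12+\epsilon}$. Hence $\|\nu_1^{*L}\|_2\le|G_m|^{-\frac12+\epsilon}$ for some $L=L(\epsilon)$.

By Frobenius' bound, $\dim\rho\ge\prod_{p\mid m}\frac{p-1}2\ge m^{1/2}$. Plancherel's formula now gives
$$\|\rho(\nu)\|^{4L}=\|\rho(\nu_1^{*L})\|^2\le\frac{|G_m|\,\|\nu_1^{*L}\|_2^2}{\dim\rho}\le m^{6\epsilon-\frac12}\le m^{-\frac14}.\qedhere$$
\end{proof}

To verify that a measure is spread, we replace cosets by linear conditions. For squarefree $m_1$, an \emph{$m_1$-linear set} is a set of $2\times2$ matrices of the form
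$$\{g:\ g\bmod p\in E_p\text{ for every }p\mid m_1\},$$
where each $E_p$ is a proper linear subspace of $\Mat_2(\FF_p)$.

\begin{lemma}\label{L:subgroup}
Let $m$ be squarefree and coprime to $30$, and let $\Gamma$ be a proper subgroup of $G_m$. There is a divisor $m_1>1$ of $m$ such that $[G_m:\Gamma]\le m_1^3$ and every coset $g\Gamma$ is covered by at most $60^{\omega(m_1)}$ sets that are $m_1$-linear.
\end{lemma}

\begin{proof}
By Dickson's classification \cite[Chapter 3, \S6]{Su}, a proper subgroup of $\SL_2(\FF_p)$ lies in a Borel subgroup, lies in the normalizer of a Cartan subgroup, or has image $A_4$, $S_4$ or $A_5$ in $\PSL_2(\FF_p)$. It therefore has a subgroup of index at most $60$ that spans a proper subspace of $\Mat_2(\FF_p)$, and its composition factors are cyclic or $A_5$.

Let $m_1$ be the product of those $p\mid m$ for which $\Gamma$ does not project onto $\SL_2(\FF_p)$. The covering assertion follows at once. Now let $p\mid m/m_1$, and let $N$ be the intersection of $\Gamma$ with the factor $\SL_2(\FF_p)$. The quotient $\Gamma/N$ embeds in the product of the other factors, so $\PSL_2(\FF_p)$ is not a composition factor of $\Gamma/N$. It is a composition factor of $\Gamma$, hence of $N$, and so $N=\SL_2(\FF_p)$. Thus $\Gamma\supset G_{m/m_1}$. This gives $m_1>1$ and $[G_m:\Gamma]\le|G_{m_1}|\le m_1^3$.
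\end{proof}

\section{The construction}\label{S:3}

Fix a primitive binary form $F$ of degree $k$. In this section and the next, implied constants depend only on $k$. Put
$$H_n=n^{8(k+1)n},\qquad N_n=H_1\cdots H_n.$$
Let $\cT$ be the rooted tree whose $n$th level $\cT_n$ consists of the integer words $(a_1,\ldots,a_n)$ with $H_i<a_i\le2H_i$ for all $i$. The successors of a word are obtained by appending one entry. Then $\#\cT_n=N_n$, and $N_n\le q_n\le3^nN_n$ for every word of $\cT_n$. The \emph{density} of a subset of $\cT_n$ is its cardinality divided by $N_n$. Each infinite path from the root determines an irrational number.

For a prime $p$, let $p^{e_p}$ be the least power of $p$ that does not divide $k!$. Thus $e_p=1$ for $p>k$. Given $c>0$, we call a word of $\cT_n$ \emph{$c$-good} if
$$p^{e_p}\nmid F(p_n,q_n)\qquad\text{for every prime }p\le H_n^{cn}.$$

\begin{proposition}\label{P:main}
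There are $c>0$ and $n_0\ge2$, depending only on $k$, such that for every $n>n_0$ the following holds. Outside a set of density at most $H_n^{-1/4}$, every word of $\cT_{n-1}$ has at least $n^{-2k-1}H_n$ successors that are $c$-good.
\end{proposition}

We postpone the proof to Section \ref{S:4}.

\begin{proof}[Proof of Theorem \ref{T:main} from Proposition \ref{P:main}]
Let $\cK$ be the set of numbers given by the infinite paths whose vertices of height greater than $n_0$ are all $c$-good. Let $\alpha\in\cK$, and let $n$ be large in terms of $F$. Then $F(p_n,q_n)\ne0$, and $|F(p_n,q_n)|\le H_n^{3kn}$ because $q_n\le H_n^{2n}$. Hence
$$\Omega\big(F(p_n,q_n)\big)\le\Omega(k!)+3k/c,$$
which is \eqref{E:omega}. We also have $\log q_n\ge\log N_n\ge n^2\log n$ and $\log a_{n+1}\le16(k+1)n\log n$. These give \eqref{E:growth}. It remains to prove that $\dim\cK\ge\frac12$.

We first show that
\begin{equation}\label{E:robust}
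\begin{gathered}
\text{if $\cU_n\subset\cT_n$ has density at most $H_{n+1}^{-1/4}$ for each $n\ge n_0$,}\\
\text{then the path of some $\alpha\in\cK$ avoids every $\cU_n$.}
\end{gathered}
\end{equation}
Put $\cS_n=\cT_n$ for $n\le n_0$. For $n>n_0$, let $\cS_n$ be the set of $c$-good successors of words in $\cS_{n-1}\setminus\cU_{n-1}$. Let $\sigma_n$ be the density of $\cS_n$, and write $\theta_n=H_n^{-1/4}=n^{-(2k+2)n}$. Note that $\theta_{n-1}\ge n^{2k+2}\theta_n\ge4\theta_n$. We have $\sigma_{n_0}=1\ge\theta_{n_0}$. If $n>n_0$ and $\sigma_{n-1}\ge\theta_{n-1}$, then Proposition \ref{P:main} gives
$$\sigma_n\ge(\sigma_{n-1}-2\theta_n)n^{-2k-1}\ge\tfrac12\theta_{n-1}n^{-2k-1}\ge\theta_n.$$
So the tree $\bigcup_n\cS_n$ has finite nonempty levels. By K\"onig's lemma it has an infinite path from the root, and \eqref{E:robust} follows.

Suppose that $\dim\cK<\beta<\frac12$, and let $n_1\ge n_0$ be large. Cover $\cK$ by intervals $J$ with $0<|J|\le N_{n_1}^{-2}$ and $\sum|J|^\beta\le1$. Let $\cU_n$ be the set of words of $\cT_n$ whose cylinder meets one of the intervals $J$ with
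$$N_{n+1}^{-2}<|J|\le N_n^{-2}.$$
Then $\cU_n$ is empty for $n<n_1$. There are at most $N_{n+1}^{2\beta}$ intervals in this range, and each meets at most $2\cdot9^n+2$ cylinders of level $n$. So the density of $\cU_n$ is at most $10^{n+1}H_{n+1}N_n^{2\beta-1}$. Since $\log N_n\asymp n^2\log n$ and $\log H_{n+1}\asymp n\log n$, this is at most $H_{n+1}^{-1/4}$ for $n\ge n_1$. The number supplied by \eqref{E:robust} then belongs to $\cK$ but to no $J$, a contradiction.
\end{proof}

\section{Proof of Proposition \ref{P:main}}\label{S:4}

Let $s$ be as in Lemma \ref{L:sieve}. Throughout this section $n$ is large in terms of $k$, and
$$h=H_n,\qquad \eta=\frac1{20s},\qquad\epsilon=\frac\eta{200}.$$
A \emph{random block of length $\ell$} is a product $M(b_1)\cdots M(b_\ell)$ in which the $b_i$ are independent and $b_i$ is uniform on $(B_i,2B_i]\cap\ZZ$, for some integers $B_i\in[h^{1/3},h]$. We call a squarefree integer \emph{rough} if all its prime factors exceed $h^\eta$.

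The first step is to show that a random block rarely lies in a given real hyperplane.

\begin{lemma}\label{L:hyper}
Let $g$ be a random block of length $14j$, where $j\ge1$, and let $E$ be a proper linear subspace of $\Mat_2(\RR)$. Then $\PP(g\in E)\le4h^{-j/3}$.
\end{lemma}

\begin{proof}
Let $\xi=h^{-7j/3}$, and put
$$x=[0;b_1,\ldots,b_{7j}],\qquad y=[0;b_{14j},\ldots,b_{7j+1}].$$
These random variables are independent and lie in $[0,\frac12]$. The cylinder of $(b_1,\ldots,b_j)$ has length at least $\frac12(3h)^{-2j}>8\xi$, and each such word has probability at most $h^{-j/3}$. An interval of length at most $8\xi$ meets at most two of these cylinders. It therefore contains $x$ with probability at most $2h^{-j/3}$. The same is true for $y$.

The ratios $g_{21}/g_{11}$ and $g_{12}/g_{11}$ lie in $[0,\frac12]$ and are within $\xi^2$ of $x$ and $y$ respectively. Since $\det g=1$, the ratio $g_{22}/g_{11}$ differs from their product by $g_{11}^{-2}\le\xi^2$. Choose a linear form $Ag_{11}+Bg_{12}+Cg_{21}+Dg_{22}$ that vanishes on $E$ and has $\max\{|A|,|B|,|C|,|D|\}=1$. If $g\in E$, then
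\begin{equation}\label{E:bilinear}
|(A+By)+(C+Dy)x|\le4\xi^2.
\end{equation}

When $|C+Dy|>\xi$, this confines $x$ to an interval of length at most $8\xi$ determined by $y$. When $|C+Dy|\le\xi$, it gives $|A+By|\le\frac12\xi+4\xi^2\le\xi$. As $y\le\frac12$, these two bounds rule out $|A|=1$ and $|C|=1$. Hence $|B|=1$ or $|D|=1$, and $y$ lies in a fixed interval of length $2\xi$. Each of the two cases has probability at most $2h^{-j/3}$.
\end{proof}

\begin{lemma}\label{L:spread}
Let $m>1$ be rough, and let $g$ be a random block of length
$$\ell(m)=2\left\lceil\frac{\log m}{\log h}\right\rceil.$$
Then the law of $g\bmod m$ is an $\epsilon$-spread measure on $G_m$.
\end{lemma}

\begin{proof}
Let $m_1>1$ divide $m$, and let $X$ be an $m_1$-linear set. We claim that
\begin{equation}\label{E:linear}
\PP(g\in X)\le4m_1^{-\eta/60}.
\end{equation}
A right translate of $X$ by an invertible matrix is again $m_1$-linear. By conditioning on the later entries, it is enough to prove \eqref{E:linear} for an initial segment of the block.

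\textbf{Case 1: $m_1<h^{60}$.} Take a prime $p\mid m_1$. The entries of $M(b_1)M(b_2)$ are $b_1b_2+1$, $b_1$, $b_2$ and $1$. So membership in $X$ forces the vanishing modulo $p$ of a nonzero polynomial of degree at most one in each of $b_1,b_2$. For all but at most one class of $b_2$ modulo $p$, this allows at most one class of $b_1$. Each class has probability at most $p^{-1}+h^{-1/3}\le2h^{-\eta}$. The total probability is at most $4h^{-\eta}\le4m_1^{-\eta/60}$.

\textbf{Case 2: $m_1\ge h^{60}$.} Let $j=\lfloor\log m_1/(60\log h)\rfloor$, so that $j\ge1$ and $14j\le\ell(m)$. Consider the possible values of $M(b_1)\cdots M(b_{14j})$ that lie in $X$, regarded as vectors in $\ZZ^4$. The determinant of any four of them is divisible by $m_1$, and its absolute value is at most
$$24(3h)^{56j}<h^{60j}\le m_1.$$
So the determinant vanishes, and all these values lie in one proper subspace of $\Mat_2(\RR)$. By Lemma \ref{L:hyper}, their probability is at most $4h^{-j/3}\le4m_1^{-1/360}$. Since $\eta\le\frac16$, this proves \eqref{E:linear}.

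Now let $\Gamma$ be a proper subgroup of $G_m$, and take $m_1$ from Lemma \ref{L:subgroup}. Roughness gives $\omega(m_1)\le\log m_1/(\eta\log h)$. As $h$ is large, each coset of $\Gamma$ has probability at most
$$4\cdot60^{\omega(m_1)}m_1^{-\eta/60}\le m_1^{-\eta/66}<[G_m:\Gamma]^{-\epsilon}.\qedhere$$
\end{proof}

From now on $(a_1,\ldots,a_{n-1})$ is a uniformly random word of $\cT_{n-1}$, and
$$\gamma=M(a_1)\cdots M(a_{n-1}).$$
Let $u_m$ be the uniform measure on the matrices over $\ZZ/m\ZZ$ of determinant $(-1)^{n-1}$.

\begin{lemma}\label{L:mix}
There is $\kappa=\kappa(k)>0$ such that for every rough $m\le h^{\kappa n}$, the law of $\gamma\bmod m$ is within $h^{-\kappa n}$ of $u_m$ in $\ell^1$-norm.
\end{lemma}

\begin{proof}
Take $\delta$ from Lemma \ref{L:gap} and put $\kappa=\min\{\frac1{20},\frac{\delta\eta}{40}\}$. If $n-1$ is odd, remove the factor $M(a_1)$, which is constant because $H_1=1$. This translates the law of $\gamma$ to a measure $\nu$ on $G_m$, and translates $u_m$ to the uniform measure $u$ on $G_m$.

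Let $\rho$ be a nontrivial irreducible unitary representation of $G_m$. It factors through $G_{m'}$ for a divisor $m'>1$ of $m$ such that $\rho$ is nontrivial on every factor of $G_{m'}$. Since $h^\eta<m'\le h^{n/20}$, we have
$$\ell(m')\le\frac n{10}+2,\qquad \ell(m')\le\frac{4\log m'}{\eta\log h}.$$
Also $h^{1/3}\le H_i\le h$ for $n/2\le i<n$. So our product ends with at least $n/(4\ell(m'))$ independent random blocks of length $\ell(m')$, and they are preceded by an independent element of $\SL_2(\ZZ)$. Lemmas \ref{L:spread} and \ref{L:gap} give
$$\|\rho(\nu)\|\le(m')^{-\delta n/(4\ell(m'))}\le h^{-\delta\eta n/16}\le h^{-5\kappa n/2}.$$
Thus convolution by $\nu$ has norm at most $h^{-5\kappa n/2}$ on the functions of mean zero in $\ell^2(G_m)$. Applying it to the point mass at the identity minus $u$, we obtain
$$\|\nu-u\|_1\le m^{3/2}\|\nu-u\|_2\le m^{3/2}h^{-5\kappa n/2}\le h^{-\kappa n}.\qedhere$$
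\end{proof}

We now set up the sieve. Put
$$c=\frac\kappa{4s},\qquad z=h^{cn},$$
and note that $\log z\ll n^2\log n\ll(\log h)^2$. Let $\cP_1$ and $\cP_2$ be the sets of primes in $(2k,h^\eta]$ and $(h^\eta,z]$. Lemma \ref{L:sieve} provides $\lambda_{i,d}^\pm$, $\Lambda_i^\pm$ and $\chi_i$ for $i=1,2$. The weights are supported on $d\le h^{1/20}$ when $i=1$, and on $d\le h^{\kappa n/4}$ when $i=2$.

For a matrix $g$, define
$$f_g(a)=F(g_{21}a+g_{22},\,g_{11}a+g_{12}).$$
Then $f_\gamma(a)$ is the value of $F(p_n,q_n)$ for the successor with $a_n=a$. Let $\varrho_g(d)$ be the number of roots of $f_g$ modulo $d$. If $g$ is invertible modulo $p$, then $f_g$ is a nonzero polynomial modulo $p$, and so $\varrho_g(p)\le k$. Write
$$V_i^\pm(g)=\sum_d\lambda_{i,d}^\pm\frac{\varrho_g(d)}d.$$

Let $W=\prod_{p\le2k}p^{e_p}$. Let $\cA$ be the family of intersections of $(h,2h]$ with a residue class modulo $Wd$, where $d\le h^{1/20}$ is squarefree and composed of primes of $\cP_1$. Then $\#\cA\ll h^{1/10}$. For $A\in\cA$, put
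$$R_A^\pm(g)=\sum_{a\in A}\big(\Lambda_2^\pm(f_g(a))-V_2^\pm(g)\big).$$
This depends only on $g$ modulo $P=\prod_{p\in\cP_2}p$.

\begin{lemma}\label{L:var}
For every $A\in\cA$ and each sign, $\EE\,|R_A^\pm(\gamma)|^2\ll h(\log z)^{k^2+2k}$.
\end{lemma}

\begin{proof}
We omit the sign from the notation.

\textbf{Step 1.} We replace the law of $\gamma$ by $u_P$. We have
$$R_A(g)=\sum_{a\in A}\sum_d\lambda_{2,d}\left(\mathbf 1_{d\mid f_g(a)}-\frac{\varrho_g(d)}d\right).$$
So $|R_A(g)|^2$ is a sum of at most $h^{2+\kappa n/2}$ terms. Each term is bounded by $1$ in absolute value and depends only on $g$ modulo a rough integer $\mathrm{lcm}(d,d')\le h^{\kappa n/2}$. By Lemma \ref{L:mix},
\begin{equation}\label{E:replace}
\EE\,|R_A(\gamma)|^2\le\int|R_A|^2\,du_P+h^{2-\kappa n/2}\le\int|R_A|^2\,du_P+1.
\end{equation}

\textbf{Step 2.} We bound the integral by averaging over translations. Fix $g$ invertible modulo $P$, and let $g_b=g\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Then $f_{g_b}(a)=f_g(a+b)$ and $V_2(g_b)=V_2(g)$. Write $e(t)=e^{2\pi it}$, and expand each root class of $f_g$ modulo $d$ in additive characters. This gives
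$$\Lambda_2(f_g(a))-V_2(g)=\sum_{\substack{v\mid P\\ v>1}}\ \sum_{\substack{w\bmod v\\ (w,v)=1}}C_{v,w}\,e\Big(\frac{wa}v\Big),$$
where
$$|C_{v,w}|\le\sum_{d:\ v\mid d\mid P}\frac{k^{\omega(d)}}d\le\frac{k^{\omega(v)}}v\prod_{p\le z}\Big(1+\frac kp\Big)\ll\frac{k^{\omega(v)}}v(\log z)^k.$$
The set $A$ is an arithmetic progression whose difference is coprime to $v$. If $t$ is the remainder of $\#A$ on division by $v$, orthogonality yields
$$\sum_{w=1}^{v-1}\Big|\sum_{a\in A}e\Big(\frac{wa}v\Big)\Big|^2=t(v-t)\le hv.$$
By Parseval's identity,
$$\frac1P\sum_{b\bmod P}|R_A(g_b)|^2\ll h(\log z)^{2k}\sum_{v\mid P}\frac{k^{2\omega(v)}}v\ll h(\log z)^{k^2+2k}.$$
Each map $g\mapsto g_b$ preserves $u_P$. Integrating over $g$ and using \eqref{E:replace} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:main}]
By Lemma \ref{L:var} and Chebyshev's inequality, we have
\begin{equation}\label{E:small}
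|R_A^\pm(\gamma)|\le h^{3/4}\qquad\text{for all }A\in\cA\text{ and both signs},
\end{equation}
except with probability $O\big(h^{\frac1{10}-\frac12}(\log z)^{k^2+2k}\big)$. This is at most $h^{-1/4}$ for large $n$. Fix a word for which \eqref{E:small} holds, and write $f=f_\gamma$ and $V_i^\pm=V_i^\pm(\gamma)$.

Since $\det\gamma=\pm1$, the polynomial $f$ has coprime coefficients. Its degree is at most $k$, so the greatest common divisor of its values divides $k!$. Hence there is a class $a_*$ modulo $W$ on which $p^{e_p}\nmid f(a)$ for every $p\le2k$. Let $\sum'$ denote summation over the $a\in(h,2h]$ in this class. The number of $c$-good successors is at least $\sum'\chi_1(f(a))\chi_2(f(a))$.

From $(\Lambda_1^+-\chi_1)(\Lambda_2^+-\chi_2)\ge0$ and $\Lambda_i^+\ge0$ we get the vector sieve inequality of Br\"udern and Fouvry \cite{BF}:
\begin{equation}\label{E:vector}
\chi_1\chi_2\ge\Lambda_1^-\Lambda_2^++\Lambda_1^+\Lambda_2^--\Lambda_1^+\Lambda_2^+.
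\end{equation}
Let $\sigma,\sigma'$ be signs. Expand $\Lambda_1^\sigma$, and split the condition $d\mid f(a)$ into $\varrho_\gamma(d)$ classes modulo $d$. Together with $a\equiv a_*\pmod W$, each class defines a set $A\in\cA$ with $\#A=h/(Wd)+O(1)$. At most $h^{1/10}$ classes occur in total, and $|V_2^{\sigma'}|\le1.1$. So \eqref{E:small} gives
$$\sideset{}{'}\sum\Lambda_1^\sigma(f(a))\Lambda_2^{\sigma'}(f(a))=\frac hWV_1^\sigma V_2^{\sigma'}+O(h^{17/20}).$$
Substitute this into \eqref{E:vector} and apply Lemma \ref{L:sieve}. Since $2\cdot0.9^2-1.1^2>0.4$, the number of $c$-good successors is at least
$$\frac{0.4\,h}W\prod_{2k<p\le z}\Big(1-\frac kp\Big)-O(h^{17/20})\gg\frac h{(\log z)^k}\gg\frac h{n^{2k}(\log n)^k}.$$
For large $n$ this exceeds $n^{-2k-1}h$.
\end{proof}

\section{Proof of Theorem \ref{T:prime}}\label{S:5}

For primes we count distinct denominators instead of words. Let $Q$ be large, and put
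$$u=\log\log Q,\qquad Q'=Q^2e^{4u^2},\qquad u'=\log\log Q'.$$

\begin{lemma}\label{L:prime}
Let $\cS$ be a set of at least $Qe^{-u^2}$ primes in $(Q,2Q]$, and assign to each $q\in\cS$ a reduced residue class modulo $q$. Then the union of these classes contains at least $Q'e^{-u'^2}$ primes in $(Q',2Q']$.
\end{lemma}

\begin{proof}
Write $x=Q'$. For a prime $q$, let
$$E(q)=\sum_{\chi\ne\chi_0}|\psi(2x,\chi)-\psi(x,\chi)|,$$
where the sum is over the nonprincipal Dirichlet characters modulo $q$. They are all primitive. By Vaughan's mean value theorem \cite[Chapter 28]{Da},
$$\sum_{q\in\cS}E(q)\ll\big(x+x^{5/6}Q+x^{1/2}Q^2\big)(\log Q)^4\ll xQe^{-2u^2+4u}.$$
We can therefore select $t=\lceil\frac12Qe^{-u^2}\rceil$ primes $q\in\cS$ with $E(q)\le0.3x$.

For such a $q$, the prime number theorem shows that every reduced class has von Mangoldt weight at least $(0.9x-0.3x)/(2Q)$ in $(x,2x]$. Proper prime powers contribute $O(x^{1/2})=o(x/Q)$. So each of the $t$ selected classes contains at least $x/(5Q\log x)$ primes of $(x,2x]$. Two of these classes have at most $2x/Q^2$ integers of $(x,2x]$ in common. Hence their union contains at least
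$$\frac{tx}{5Q\log x}-\frac{t^2x}{Q^2}\ge\frac{tx}{10Q\log x}\ge\frac{x}{20}e^{-u^2-u'}$$
primes. Finally, $\log2\le u'-u\le1$, so that
$$u'^2-u^2\ge(2u'-1)\log2\ge u'+\log20.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prime}]
Take $Q_1$ large, and put $Q_{n+1}=Q_n'$ and $u_n=\log\log Q_n$. We build a rooted tree with root $1$ whose $n$th level $\cS_n$ is a set of at least $Q_ne^{-u_n^2}$ primes in $(Q_n,2Q_n]$. Let $\cS_1$ consist of all the primes in $(Q_1,2Q_1]$.

Suppose that $\cS_n$ has been built. Assign to each $q\in\cS_n$ the class modulo $q$ of its predecessor. This class is reduced, because the predecessor is a positive integer smaller than $q$. Let $\cS_{n+1}$ be the set of primes in $(Q_{n+1},2Q_{n+1}]$ that lie in at least one assigned class. By Lemma \ref{L:prime} it has the required size. For each of its elements, choose as predecessor one $q\in\cS_n$ whose class contains it.

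K\"onig's lemma gives an infinite path $1=q_0,q_1,q_2,\ldots$. Along it $q_{n+1}\equiv q_{n-1}\pmod{q_n}$. So $a_1=q_1$ and $a_{n+1}=(q_{n+1}-q_{n-1})/q_n$ are positive integers, and the $q_n$ are the convergent denominators of $[0;a_1,a_2,\ldots]$. The stated inequalities follow from $Q_n<q_n\le2Q_n$ and $Q_{n+1}=Q_n^2e^{4u_n^2}$.
\end{proof}

\end{document}
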